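\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{deff}{Definition}

\newcommand{\tip}{{\supset}}
\newcommand{\cs}{\,{|}\,}
\newcommand{\cx}[1]{{\times}_{#1}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}
\title{Generating sets of Reidemeister moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\"Ostlund proved that six of his 24 classes of Reidemeister moves generate
all the others. We show that one of the six is superfluous, and we take up the
general question of which sets of moves generate.

For the 16 oriented classes we find all minimal generating sets with one
$\Omega_3$-class. There are 90 of them, and exactly 20 have the least possible
size, four. This corrects an earlier count of 12 and settles the cases left
open by Ito and Iwamoto.

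More generally, we give a criterion that decides, for all but 408 of the
$2^{16}$ sets of oriented classes, whether the set generates. The proofs use a
new replacement of $\Omega_2$-moves and two uniqueness results for reduced
diagrams.
\end{abstract}
\maketitle

\section{Diagrams and classes of Reidemeister moves.}\label{sec:defs}

\subsection{Diagrams and moves.}
All knot diagrams are oriented. A {\em tangle diagram} is a generic immersion
of finitely many oriented intervals, the {\em strands}, in a disk, with end
points on the boundary and with over-undercrossing information at the double
points. Tangle diagrams are considered up to isotopy fixing the boundary. The
components of the complement of a diagram are its {\em faces}.

A Reidemeister move of type $\Omega_n$, $n=1,2,3$, exchanges two $n$-strand
tangle diagrams inside its {\em changing disk}. It creates or removes a
monogon ($\Omega_1$) or a bigon ($\Omega_2$), or it turns over a triangle
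($\Omega_3$). We do not distinguish a move from its reverse. All indices
$i,j,a,\varepsilon,\tau,m$ below take the values $\pm$. Counterclockwise
orientation is denoted by $+$ and clockwise orientation by $-$.

\subsection{The oriented classes.}\label{sec:classes}
When the orientations of the plane and of the strands are taken into account,
the moves fall into 16 {\em oriented classes}.

\begin{deff}\label{def:classes}\
\begin{itemize}
\item $K_{ij}$ is the $\Omega_1$-move whose kink has orientation $i$ and
crossing sign $j$.
\item $D_\varepsilon$ is the {\em direct} $\Omega_2$-move (parallel strands)
whose first crossing has sign $\varepsilon$. $C_i$ is the {\em inverse}
$\Omega_2$-move (antiparallel strands) whose bigon has orientation $i$.
\item The class of an $\Omega_3$-move is given by the signs of its
top-middle, top-bottom and middle-bottom crossings, in this order. We put
$$
Z_a=(a,-a,a),\quad M_a=(a,a,a),\quad F_{+,j}=(-j,j,j),\quad F_{-,j}=(j,j,-j).
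$$
\end{itemize}
\end{deff}

The edges of the triangle are coherently oriented exactly for the two classes
$Z_\pm$. These are called {\em cyclic}, and the other six {\em braid-like}. We
write $\BB$ for the set of braid-like $\Omega_3$-classes and $\KK$ for the set
of $\Omega_1$-classes. Table~\ref{table:names} gives the names used in
\cite{polyak,cs,ii}.

\begin{table}[ht]
\caption{The oriented classes and Polyak's names for them.}\label{table:names}
$$
\begin{array}{cccc|cccc}
K_{-+}&K_{++}&K_{--}&K_{+-}&D_+&D_-&C_+&C_-\\
\Omega1a&\Omega1b&\Omega1c&\Omega1d&\Omega2a&\Omega2b&\Omega2c&\Omega2d\\[4pt]
\hline
\rule{0pt}{12pt}Z_+&M_+&F_{--}&F_{-+}&F_{++}&F_{+-}&M_-&Z_-\\
\Omega3a&\Omega3b&\Omega3c&\Omega3d&\Omega3e&\Omega3f&\Omega3g&\Omega3h
\end{array}
$$
\end{table}

Two consequences of the sign convention will be used repeatedly.
\begin{description}
\item[a] The crossing of the kink $K_{ij}$ is first passed as an undercrossing
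if and only if $ij=+$.
\item[b] In a move $C_i$, the first crossing along the lower strand has sign
$i$, and the first crossing along the upper strand has sign $-i$.
\end{description}

\subsection{The refined classes.}
In a knot diagram, an $\Omega_3$-move is {\em descending} if the knot runs
through its strands in the cyclic order top, middle, bottom. Otherwise it is
{\em ascending}. This splits each oriented $\Omega_3$-class $W$ into a
descending class $W^+$ and an ascending class $W^-$. The result is the set of
24 {\em refined classes} introduced by \"Ostlund~\cite{ostlund}. In his
notation $K_{ij}=\Omega_{1ij}$, $D_\varepsilon=\Omega_{2,+,-\varepsilon}$ and
$C_i=\Omega_{2,-,i}$.

\subsection{Generating sets.}\label{sec:history}
\begin{deff}
Let $S$ be a set of classes and $X$ a class. We write $X\prec S$ if every move
of class $X$ can be replaced by isotopies and moves of classes in $S$, all
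inside its changing disk. The set $S$ {\em generates} if $X\prec S$ for every
$X$. It is a {\em minimal} generating set if, in addition, no proper subset
generates.
\end{deff}

If $S$ generates, then a function on knot diagrams that is invariant under $S$
is a knot invariant.

\"Ostlund \cite[Theorem 2]{ostlund} proved that the six refined classes
\begin{equation}\label{eq:six}
\Omega_{1++},\ \Omega_{1+-},\ \Omega_{2-+},\ \Omega_{2--},\
\Omega_{3-+++},\ \Omega_{3--+-}
\end{equation}
generate. He also proved \cite[Theorem 3]{ostlund} that two $\Omega_1$-classes,
an ascending class and a descending class are needed. Hagge~\cite{hagge} showed
that $\Omega_2$-moves are needed for every knot type.

Polyak~\cite{polyak} found a generating set of four oriented classes, and hence
one of five refined classes. He also determined the generating sets of at most
five oriented classes whose only $\Omega_3$-class is $M_+$. Caprau and
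Scott~\cite{cs} found twelve generating sets of four oriented classes and
stated that there are no others. Ito and Iwamoto~\cite{ii} studied all minimal
generating sets with one $\Omega_3$-class. They left open whether
$\{K_{+,j},K_{-,j},D_+,D_-,Z_{-j}\}$, or any of its subsets, generates.

\subsection{Main results on generating sets.}\label{sec:statements}
\begin{theorem}\label{theo:five}
Each of the following sets of five refined classes generates.
\begin{enumerate}
\item The set \eqref{eq:six} with $\Omega_{2-+}$ removed.
\item $\{K_{i+},K_{i-},X,Z_j^{-ij},W^{ij}\}$, for any $i,j$, any
$X\in\{D_+,D_-,C_{-i}\}$ and any $W\in\BB$.
\end{enumerate}
\end{theorem}

By the lower bounds just quoted, five is optimal. The proof is in
Section~\ref{sec:replace}.

From now on, ``class'' means oriented class unless we say otherwise. As in
\cite{ii}, a {\em compatible pair} consists of one of $K_{++},K_{--}$ and one
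of $K_{+-},K_{-+}$. Equivalently, it consists of two $\Omega_1$-classes with
the same orientation or the same sign.

\begin{theorem}\label{theo:one}
A set with exactly one $\Omega_3$-class generates if and only if it contains
one of the $90$ sets in Table~\ref{table:minimal}. All these sets are minimal.
There are exactly $20$ generating sets of four classes, namely those in the
first two rows.
\end{theorem}

\begin{table}[ht]
\caption{The minimal generating sets with one $\Omega_3$-class. $P$ is a
compatible pair.}\label{table:minimal}
\begin{tabular}{llcc}
Set&Condition&Size&Number\\ \hline
\rule{0pt}{11pt}$P\cup\{D_\varepsilon,Z_a\}$&$P\ne\{K_{+,-a},K_{-,-a}\}$&4&12\\
$P\cup\{C_i,Z_a\}$&$K_{-i,a}\in P$&4&8\\
$P\cup\{C_i,X,Z_a\}$&$P=\{K_{+,-a},K_{-,-a}\}$, $X\in\{C_{-i},D_+,D_-\}$&5&10\\
$P\cup\{C_+,C_-,W\}$&$W\in\BB$&5&24\\
$P\cup\{C_i,D_{-\tau i},F_{\tau j}\}$&$P\ne\{K_{i+},K_{i-}\}$&5&24\\
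$P\cup\{C_i,D_+,D_-,M_a\}$&$P\ne\{K_{i+},K_{i-}\}$&6&12
\end{tabular}
\end{table}

The first row is due to \cite{polyak,cs} and the fourth to \cite{polyak,ii}.
The theorem answers the open question of \cite{ii} in the negative.

The second row contradicts the statement in \cite{cs} that twelve sets are all.
It also contradicts the statement in \cite{ii} that a generating set containing
$\Omega2c$, but no direct move, must contain $\Omega2d$. The last row
contradicts the statement in \cite{ii} that no minimal generating set has six
elements. The disagreement is easy to check. The six moves in \eqref{eq:new}
below produce $\Omega2a$ from $\Omega1a$, $\Omega2c$ and $\Omega3a$, so
$\{\Omega1a,\Omega1b,\Omega2c,\Omega3a\}$ generates Polyak's set
$\{\Omega1a,\Omega1b,\Omega2a,\Omega3a\}$. (In \cite{ii} the word formed by the
signs of the overcrossings along one component is taken to be invariant under
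all $\Omega_3$-moves. But a move whose top strand has crossings of opposite
signs can transpose two different letters of this word.)

Theorem~\ref{theo:one} is a special case of a criterion for sets of any size.
Call a set {\em admissible} if it contains a compatible pair, an
$\Omega_2$-class and an $\Omega_3$-class. Put
\begin{align*}
N_1&=\KK\cup\{D_+,D_-\}\cup\BB,\\
N_2(\tau,i)&=\KK\cup\{C_i,D_{\tau i},M_+,M_-,F_{\tau+},F_{\tau-}\},\\
N_3(i)&=\{K_{i+},K_{i-},C_i,D_+,D_-\}\cup\BB,\\
N_4(j)&=\{K_{+,j},K_{-,j},D_+,D_-,Z_{-j}\},\\
N_5(i)&=\{K_{i+},K_{i-},C_i,Z_+,Z_-\},\\
N_6(i,a)&=\{K_{i+},K_{i-},K_{-i,-a},C_i,Z_a,M_{-a}\}.
\end{align*}
Call an admissible set {\em exceptional} if it lies in none of these sets but
does lie in one of
\begin{equation}\label{eq:exc}
N_4(j)\cup\BB,\qquad N_5(i)\cup\{M_+,M_-\},\qquad N_6(i,a)\cup\{M_a\}.
\end{equation}

\begin{theorem}\label{theo:general}
A set that is not exceptional generates if and only if it is admissible and is
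contained in none of the sets $N_1,\dots,N_6$.

There are $408$ exceptional sets. Each contains both a cyclic and a braid-like
$\Omega_3$-class, and none contains both a direct and an inverse
$\Omega_2$-class.
\end{theorem}

We have not been able to decide whether the exceptional sets generate; see
Section~\ref{sec:open}.

\subsection{Organization of the rest of the paper.}
Section~\ref{sec:replace} contains the replacements of moves and the proof of
Theorem~\ref{theo:five}. In Section~\ref{sec:inv} we use diagram invariants to
show that $N_1,\dots,N_4$ do not generate. The sets $N_5$ and $N_6$ are treated
in Section~\ref{sec:red} by means of reduced diagrams.
Theorems~\ref{theo:one} and~\ref{theo:general} are proved in
Section~\ref{sec:proofs}.

\section{Replacing moves. Proof of Theorem~\ref{theo:five}.}\label{sec:replace}

\subsection{Notation for movies.}
Our movies take place along a thin band between two arcs. We record a picture
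by listing what is met along the band. The symbol $\cx{j}$ is a crossing of
sign $j$ between the two sides of the band. The symbol $\cs$ is a further
strand $c$ that runs across the band. The symbol $\tip$ is a {\em tip}, where
the two sides are joined, so that they form a finger of a single strand.

Thus $\cx{j}\tip$ is a kink. An $\Omega_2$-move that pushes a finger across $c$
is $\tip\cs\to\cs\tip$. An $\Omega_3$-move is $\cx{j}\cs\to\cs\cx{j}$. Adding
or removing a kink at the tip reverses the direction in which the tip turns.

\subsection{Two known replacements.}
Lemmas~\ref{lemma:three} and~\ref{lemma:one} go back to \cite{ostlund}; see
also \cite{polyak,cs,ii}. We include the short proofs because we need to know
exactly which classes occur.

\begin{lemma}\label{lemma:three}
Let $W$ and $W'$ be $\Omega_3$-classes whose triples of signs differ in one
place. If both are braid-like, then $W\prec\{W',D_+,D_-\}$. Otherwise
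$W\prec\{W',C_+,C_-\}$. The same holds for the refined classes $W^m$ and
$(W')^m$.
\end{lemma}

\subsubsection*{Proof:}
Take the band between the two strands that meet at the crossing where the
triples differ, and let $j$ be the sign of this crossing in $W$. The movie
$$
\cs\cx{j}\ \xrightarrow{\ \Omega_2\ }\ \cx{j}\cx{-j}\cs\cx{j}\
\xrightarrow{\ W'\ }\ \cx{j}\cs\cx{-j}\cx{j}\
\xrightarrow{\ \Omega_2\ }\ \cx{j}\cs
$$
replaces $W$. If the sides of the band are parallel, the $\Omega_2$-moves are
direct and neither triangle next to $c$ is cyclic. If they are antiparallel,
the $\Omega_2$-moves are inverse and exactly one of these triangles is cyclic.
The moves $W$ and $W'$ involve the same three strands at the same heights, so
both are ascending or both are descending.\hfill$\Box$

\medskip
The six braid-like triples form a hexagon in the cube $\{\pm\}^3$, and each is
adjacent to a cyclic triple. So one braid-like class together with $D_+$ and
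$D_-$ gives all of $\BB$. One braid-like class together with $C_+$ and $C_-$
gives a cyclic class. One $\Omega_3$-class together with all
$\Omega_2$-classes gives all $\Omega_3$-classes. The same is true within the
ascending classes and within the descending classes.

\begin{lemma}\label{lemma:one}
$K_{-i,-j}\prec\{K_{ij},C_{-i}\}$.
\end{lemma}

\subsubsection*{Proof:}
Take a finger whose tip turns in direction $i$ and use
$\tip\to\cx{-j}\cx{j}\tip\to\cx{-j}\tip$. The first move creates a bigon of
orientation $-i$, and the second removes a kink $K_{ij}$.\hfill$\Box$

\subsection{Passing a strand across a kink, in both directions.}
The first half of the next lemma is known \cite{ostlund,polyak,cs,ii}. The
second half is the new replacement.

\begin{lemma}\label{lemma:two}
Let $(Y,W,X)$ be one of the triples
$$
{\rm(a)}\ \ (D_\varepsilon,\ Z_j,\ C_{-i}),\qquad\qquad
{\rm(b)}\ \ (C_i,\ F_{\tau j},\ D_{\tau i}).
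$$
Then
$$
X\prec\{K_{ij},W,Y\}\qquad\mbox{and}\qquad Y\prec\{K_{ij},W,X,C_{-i}\}.
$$
In a knot diagram, the $\Omega_3$-move used belongs to the refined class
$W^{-ij}$.
\end{lemma}

\subsubsection*{Proof:}
Let $x$ be the strand that forms the finger, and let $c$ pass entirely over or
entirely under $x$. Consider the movie
\begin{equation}\label{eq:old}
\tip\cs\ \xrightarrow{K_{ij}}\ \cx{j}\tip\cs\ \xrightarrow{\ Y\ }\
\cx{j}\cs\tip\ \xrightarrow{\ W\ }\ \cs\cx{j}\tip\ \xrightarrow{K_{ij}}\
\cs\tip .
\end{equation}
Its net effect is an $\Omega_2$-move $X$, made by a tip that turns in direction
$-i$. We identify $Y$, $W$ and $X$. In the third picture, $c$ cuts the loop
into a bigon and a triangle, and exactly one of the two is coherently oriented.

Suppose that it is the triangle. Then $Y$ is direct, and both classes
$D_\varepsilon$ occur, according as $c$ is over or under. The crossing $\cx{j}$
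is the middle-bottom or the top-middle crossing, so $W=Z_j$. Finally $X$ is
inverse, so $X=C_{-i}$. This is case (a).

Suppose that it is the bigon. Then $Y=C_i$. The move $W$ is braid-like and the
two crossings on $c$ have opposite signs. Hence $W=F_{\tau j}$, where $\tau=+$
if $c$ is over and $\tau=-$ if $c$ is under. The move $X$ is direct. The first
crossing of $x$ with $c$ has the same sign in the last three pictures, and this
sign is $\tau i$ by remark~{\bf b} of Section~\ref{sec:classes}. So
$X=D_{\tau i}$. This is case (b).

Up to isotopy, all moves of one class are the same change of tangle diagrams.
So \eqref{eq:old} proves the first assertion.

For the second assertion, regard a move $Y$ as pushing across $c$ a finger
whose tip turns in direction $i$, as in \eqref{eq:old}. Replace it with
\begin{equation}\label{eq:new}
\begin{split}
\tip\cs\ &\xrightarrow{C_{-i}}\ \cx{-j}\cx{j}\tip\cs\
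\xrightarrow{K_{ij}}\ \cx{-j}\tip\cs\
\xrightarrow{\ X\ }\ \cx{-j}\cs\tip\\
&\xrightarrow{K_{ij}}\ \cx{-j}\cs\cx{j}\tip\
\xrightarrow{\ W\ }\ \cx{-j}\cx{j}\cs\tip\
\xrightarrow{C_{-i}}\ \cs\tip .
\end{split}
\end{equation}
The first move is that of Lemma~\ref{lemma:one}, and the last move removes the
same bigon again. The four moves in between do not involve $\cx{-j}$. They are
the move $X$ and the three moves of \eqref{eq:old} other than $Y$, with the
same orientations and heights.

In both movies the knot passes twice through $\cx{j}$ without passing along $c$
in between. As $c$ is the top or the bottom strand, the $\Omega_3$-move is
descending exactly when the first of the two passages is an overcrossing. By
remark~{\bf a} this means $ij=-$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:five}.}
For part 1 we use \cite[Lemmas 1 and 2]{ostlund}. They say that the five
classes in question give all $\Omega_1$-moves and all direct $\Omega_2$-moves.
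The class $\Omega_{3--+-}$ is ascending. It is braid-like, since both crossings
on its top strand are negative. By Lemma~\ref{lemma:three} we obtain all
ascending braid-like classes. Now apply the second half of
Lemma~\ref{lemma:two}(b) with $i=j=\tau=+$. It gives $C_+=\Omega_{2-+}$ from
$K_{++}$, $F_{++}^{\,-}$, $D_+$ and $C_-=\Omega_{2--}$. We then have all of
\eqref{eq:six}.

For part 2, the two halves of Lemma~\ref{lemma:two}(a) give $C_{-i}$, $D_+$ and
$D_-$ from $K_{ij}$, $Z_j^{-ij}$ and any one of these three classes.
Lemma~\ref{lemma:three} then gives $F_{+,-j}^{\,ij}$. The second half of
Lemma~\ref{lemma:two}(b), with the kink $K_{i,-j}$, gives $C_i$. The remaining
classes follow from Lemmas~\ref{lemma:one} and~\ref{lemma:three}.\hfill$\Box$

\section{Invariants of tangle diagrams.}\label{sec:inv}

\subsection{Symmetries.}\label{sec:symm}
Switching all crossings maps generating sets to generating sets. It fixes $C_i$
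and changes the sign of the indices $j,a,\varepsilon,\tau$ in $K_{ij}$, $Z_a$,
$M_a$, $D_\varepsilon$ and $F_{\tau j}$. Reversing all strands also preserves
generation. It fixes the $\Omega_3$-classes and changes the sign of the indices
$i,\varepsilon$ in $K_{ij}$, $C_i$ and $D_\varepsilon$. These two operations
act transitively on each of the families $N_2,\dots,N_6$, so it is enough to
treat one member of each.

\subsection{Known obstructions.}
The arguments in this subsection are taken from \cite{ostlund} and
\cite{polyak}.

\begin{prop}\label{prop:known}
A generating set is admissible. The sets $N_1$ and $N_2(\tau,i)$ do not
generate.
\end{prop}

\subsubsection*{Proof:}
The quantity $j\cdot\mbox{writhe}+i\cdot\mbox{winding number}$ changes only
under $K_{ij}$ and $K_{-i,-j}$, so a compatible pair is needed. Only
$\Omega_2$-moves change the number of crossings between two different strands
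of a tangle diagram. An $\Omega_3$-class is needed by
\cite[Theorem 1]{ostlund}.

Smooth all crossings of a tangle diagram according to the orientation. The
result consists of {\em Seifert arcs} and {\em Seifert circles}. Moves in $N_1$
do not change which end points are joined by the Seifert arcs. An inverse
$\Omega_2$-move changes this in its changing disk.

For $N_2(+,+)$, consider tangle diagrams with two strands $x$ and $y$. List,
along $y$, the signs of the crossings where $y$ passes under $x$. A move $C_+$
or $D_+$ can only insert or delete consecutive letters $+,-$. An
$\Omega_3$-move can only transpose the two letters on its bottom strand, and
these are equal for $M_\pm$ and $F_{+,\pm}$. So the property that all initial
sums of the list are nonnegative is invariant under $N_2(+,+)$. But $D_-$ turns
the empty list into $-,+$.\hfill$\Box$

\subsection{The least index of a face.}
\begin{prop}\label{prop:index}
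$N_3(i)$ does not generate.
\end{prop}

\subsubsection*{Proof:}
Let $i=+$. Give the faces their Alexander indices, which increase by one when
we cross a strand from its right to its left. Normalize them by fixing the
index at one point of the boundary of the disk.

A move keeps the indices of the faces that meet the boundary of its changing
disk. The monogon of $K_{+,\pm}$ and the bigon of $C_+$ have greater index than
an adjacent face. The bigon of a direct move has the same index as the face
that lay between the two strands. The faces around a braid-like triangle have
indices from $n$ to $n+3$, for some $n$, and the triangle has index $n+1$ or
$n+2$. Hence the least index of a face is invariant under $N_3(+)$. Adding a
clockwise kink to a single arc lowers it.\hfill$\Box$

\subsection{Sums of signs between Seifert circles.}
\begin{prop}\label{prop:sums}
$N_4(j)$ does not generate.
\end{prop}

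\subsubsection*{Proof:}
Let $j=+$. Call a tangle diagram {\em nonnegative} if, for any two of its
Seifert arcs or circles, the signs of the crossings that join them have a
nonnegative sum.

A positive kink adds or removes a Seifert circle with a single positive
crossing. A direct $\Omega_2$-move keeps the Seifert arcs and circles, and adds
or removes two crossings of opposite signs between the same two of them. So
these moves preserve nonnegativity in both directions.

On either side of a move $Z_-$, the boundary of the triangle is a Seifert
circle with exactly three crossings, and their signs add up to $-1$. So $Z_-$
can never be applied to a nonnegative diagram. It follows that every diagram
obtained from a crossingless arc by moves in $N_4(+)$ is nonnegative. An arc
with a negative kink is not.\hfill$\Box$

\section{Reduced diagrams.}\label{sec:red}

\subsection{Reductions.}
For $N_5$ and $N_6$ we give each move a direction and show that reduced forms
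are unique. This method has been applied to plane curves under $\Omega_1$- and
$\Omega_2$-moves by Khovanov~\cite{khovanov} and by Ito and
Takimura~\cite{it}. Here we must also direct $\Omega_3$-moves, which do not
lower the number of crossings. We use a standard form of the diamond lemma
(cf.~\cite{newman}).

\begin{lemma}\label{lemma:diamond}
Let a relation $\to$, called reduction, be given on a set. Suppose that
whenever $d\to d_1$ and $d\to d_2$, some element can be reached from each of
$d_1$ and $d_2$ by at most one reduction. If two elements that admit no
reduction are connected by reductions and their reverses, then they are equal.
\end{lemma}

\subsubsection*{Proof:}
Two sequences of reductions that start at the same element can be continued to
a common element, by filling in a rectangle one square at a time. By induction
on the length of a connecting chain, any two connected elements can be reduced
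to a common element.\hfill$\Box$

\subsection{Counterclockwise faces.}
\begin{prop}\label{prop:faces}
$N_5(i)$ does not generate.
\end{prop}

\subsubsection*{Proof:}
Let $i=+$. A cyclic $\Omega_3$-move reverses the orientation of its triangle.
So each move in $N_5(+)$ has a counterclockwise monogon, bigon or triangle on
exactly one of its sides. Call the passage from that side to the other a
reduction. A reduction is determined by its counterclockwise face, and takes
place in an arbitrarily small neighbourhood of the closure of that face.

A counterclockwise face lies to the left of all its edges. At a crossing,
exactly one of the four corners lies to the left of both strands. Hence two
different counterclockwise faces have no common vertex, and their closures are
disjoint. Two different reductions of a diagram therefore have disjoint
changing disks, and they commute.

So Lemma~\ref{lemma:diamond} applies. A crossingless arc and an arc with one
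clockwise kink are different diagrams, and neither admits a
reduction.\hfill$\Box$

\subsection{Schemes.}
The set $N_6(+,-)=\{K_{++},K_{+-},K_{-+},C_+,Z_-,M_+\}$ contains a clockwise
kink and a braid-like move, and the last argument does not apply to it. We
first discard part of the diagram.

Let $d$ be a tangle diagram with one strand. Keep only those crossings that are
{\em first passed as undercrossings}. Record each of them as a signed chord on
the parameter interval, from the underpass (its left end) to the overpass (its
right end). Write $L_n$ and $R_n$ for the left and right end of a negative
chord $n$. These letters form a word, and they cut the interval into
{\em gaps}. For a positive chord, remember only the gaps that contain its ends.

We call the resulting structure, up to renaming of chords, the {\em scheme} of
$d$. Abstractly, a scheme is such a word together with a finite collection of
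positive chords, each given by two gaps which may coincide. For a positive
chord $p$, let $w(p)$ be the subword between its ends.

\begin{deff}\label{def:red}
A reduction of a scheme at a positive chord $p$ is one of the following.
\begin{enumerate}
\item If $w(p)$ is empty, delete $p$.
\item If $w(p)=L_n\cdots R_n$, delete $p$ and $n$.
\item If $w(p)$ begins with $L_n$ and does not contain $R_n$, move the left end
of $p$ past $L_n$.
\item If $w(p)$ ends with $R_n$ and does not contain $L_n$, move the right end
of $p$ past $R_n$.
\item If $w(p)=L_n\cdots R_nL_{n'}\cdots R_{n'}$, and no positive chord has an
end between $R_n$ and $L_{n'}$, move the left end of $p$ past $L_n$ and the
right end past $R_{n'}$, and exchange $R_n$ and $L_{n'}$.
\end{enumerate}
We say that the reduction {\em uses} the negative chords named in its
description.
\end{deff}

\begin{lemma}\label{lemma:scheme}
A move in $N_6(+,-)$ either leaves the scheme unchanged, or changes it by a
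reduction or the reverse of a reduction.
\end{lemma}

\subsubsection*{Proof:}
By remark~{\bf a}, the crossings of $K_{+-}$ and $K_{-+}$ are not kept, and
removing a kink $K_{++}$ is reduction 1.

The two crossings of $C_+$ are kept exactly when the lower arc comes first.
They then give nested chords with adjacent left ends and adjacent right ends.
The outer chord is positive by remark~{\bf b}, so removing the bigon is
reduction 2.

A move $M_+$ only transposes adjacent ends of positive chords, which does not
change the scheme.

For $Z_-$, the top-bottom crossing is positive and the other two are negative.
Call the three arcs $t$, $m$ and $b$ (top, middle, bottom), and list them in
the order in which they are passed. The move transposes the two crossings on
each arc.
\begin{itemize}
\item For the orders $tmb$, $tbm$ and $mtb$, at most one crossing is kept. The
scheme does not change.
\item For $btm$, we keep a positive chord from $b$ to $t$ and a negative chord
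from $b$ to $m$. Their left ends are transposed, and the positive chord ends
first. This is reduction 3 or its reverse.
\item For $mbt$, we keep a negative chord from $m$ to $t$ and a positive chord
from $b$ to $t$. Their right ends are transposed, and the positive chord begins
last. This is reduction 4 or its reverse.
\item For $bmt$, we keep a positive chord $p$ from $b$ to $t$, a negative chord
$n$ from $b$ to $m$, and a negative chord $n'$ from $m$ to $t$. The triangle is
cyclic, so each crossing comes first on one of its arcs and second on the
other. On one side of the move the three arcs therefore read $pL_n$,
$R_nL_{n'}$ and $R_{n'}p$. From that side the move is
reduction 5.\hfill$\Box$
\end{itemize}

\begin{lemma}\label{lemma:confl}
The reductions of schemes satisfy the hypothesis of Lemma~\ref{lemma:diamond}.
\end{lemma}

\subsubsection*{Proof:}
Let $\rho$ and $\rho'$ be different reductions of a scheme, at the chords $p$
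and $p'$. If $p=p'$, the first and last letters of $w(p)$ show that they are of
kinds 3 and 4, and these commute. So assume $p\ne p'$.

Suppose first that $\rho$ and $\rho'$ are both of kind 2 or 5 and use a common
negative chord. Consider the gap just before this chord and the gap just after
it. For the chord $n$ in kind 2, both gaps contain ends of positive chords. For
$n$ in kind 5 only the first does, and for $n'$ in kind 5 only the second does.
So the common chord plays the same role in $\rho$ and in $\rho'$. Then $\rho$
and $\rho'$ use the same chords, $p$ and $p'$ occupy the same gaps, and the two
results are the same scheme.

Suppose next that one of the reductions, say $\rho$, is of kind 2 and deletes
the chord used by $\rho'$, which is of kind 3 or 4. The end of $p'$ is then
moved between two gaps that $\rho$ merges. So $\rho'$ followed by $\rho$ has
the same result as $\rho$ alone.

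In all other cases we claim that $\rho'$ can still be made after $\rho$. The
reduction $\rho$ does not move the ends of $p'$. It can change $w(p')$ in only
two ways.
\begin{itemize}
\item It may delete ends of a negative chord that $\rho'$ does not use. This
does not affect the condition for $\rho'$.
\item It may exchange neighbouring letters $R_nL_{n'}$ with no positive end
between them. Then $w(p')$ contains both letters or neither. It does not begin
with $L_{n'}$ or end with $R_n$. If $\rho'$ is of kind 2 or 5, it uses neither
$n$ nor $n'$. So again the condition on $w(p')$ is unaffected.
\end{itemize}
Finally, an end moved by $\rho$ arrives just after a letter $L$ or just before
a letter $R$. It never arrives in a gap that has an $R$ on its left and an $L$
on its right. So if $\rho'$ is of kind 5, the gap that must be empty stays
empty.

This proves the claim, and by symmetry $\rho$ can still be made after $\rho'$.
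The two orders make the same deletions and the same transpositions, so they
give the same scheme.\hfill$\Box$

\begin{prop}\label{prop:scheme}
$N_6(i,a)$ does not generate.
\end{prop}

\subsubsection*{Proof:}
Let $(i,a)=(+,-)$. The scheme of a crossingless arc is empty. By
remark~{\bf a}, the scheme of an arc with a kink $K_{--}$ consists of one
negative chord. Neither scheme admits a reduction. By
Lemmas~\ref{lemma:diamond}, \ref{lemma:scheme} and~\ref{lemma:confl}, the two
diagrams are not connected by moves in $N_6(+,-)$.\hfill$\Box$

\section{Proof of Theorems~\ref{theo:one} and~\ref{theo:general}.}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{theo:general}.}
By Propositions~\ref{prop:known}--\ref{prop:scheme}, a generating set is
admissible and lies in none of $N_1,\dots,N_6$.

Conversely, let $S$ be admissible and let $T$ be the set of all classes $X$
with $X\prec S$. Then $S\subset T$, and $X\prec T$ implies $X\in T$. We show
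that either $T$ contains every class, or $T$ lies in $N_1$, $N_2$, $N_3$ or one
of the sets \eqref{eq:exc}. This proves the criterion.

Note first that if $C_i\in T$, then $K_{i+},K_{i-}\in T$. Indeed, for each $j$
the compatible pair contains $K_{ij}$ or $K_{-i,-j}$, and the latter gives the
former by Lemma~\ref{lemma:one}.

\subsubsection*{Case 1: $T$ contains $C_+$ and $C_-$.}
Then $\KK\subset T$, and $T$ contains a cyclic class by
Lemma~\ref{lemma:three}. The second half of Lemma~\ref{lemma:two}(a) gives
$D_+$ and $D_-$. Lemma~\ref{lemma:three} gives all $\Omega_3$-classes.

\subsubsection*{Case 2: $T$ contains $C_i$ and a direct class, but not $C_{-i}$.}
Then $T$ contains no cyclic class. Otherwise the first half of
Lemma~\ref{lemma:two}(a) would give $C_{-i}$.

If $T$ contains both direct classes, then $\BB\subset T$ by
Lemma~\ref{lemma:three}. A kink $K_{-i,j}$ would then give $C_{-i}$, by the
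second half of Lemma~\ref{lemma:two}(b) with $-i$ in place of $i$. So
$T\subset N_3(i)$.

Otherwise write the only direct class in $T$ as $D_{\tau i}$. A class
$F_{-\tau,j}$ would give $D_{-\tau i}$, by the first half of
Lemma~\ref{lemma:two}(b). So $T\subset N_2(\tau,i)$.

\subsubsection*{Case 3: $C_i$ is the only $\Omega_2$-class in $T$.}
By the first half of Lemma~\ref{lemma:two}(b), $T$ contains no class
$F_{\tau j}$. By the second half of Lemma~\ref{lemma:two}(a), it does not
contain both $Z_a$ and $K_{-i,a}$, for either $a$. If $T$ contains no cyclic
class, then $T\subset N_2(+,i)$. If it contains both, then
$T\subset N_5(i)\cup\{M_+,M_-\}$. If it contains only $Z_a$, then
$T\subset N_6(i,a)\cup\{M_a\}$.

\subsubsection*{Case 4: $T$ contains no inverse class.}
Then $T$ contains a direct class. If it contains no cyclic class, then
$T\subset N_1$. If $Z_a\in T$, then $T$ contains no kink of sign $a$, by the
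first half of Lemma~\ref{lemma:two}(a). Its compatible pair is therefore
$\{K_{+,-a},K_{-,-a}\}$, and the same lemma excludes $Z_{-a}$. So
$T\subset N_4(-a)\cup\BB$.

\medskip
It remains to list the exceptional sets. One that lies in $N_4(j)\cup\BB$
consists of $K_{+,j}$, $K_{-,j}$, $Z_{-j}$, a nonempty set of direct classes
and a nonempty subset of $\BB$. There are $2\cdot3\cdot63=378$ such sets.

Any other exceptional set has a single $\Omega_2$-class $C_i$, and contains
$Z_a$ and $M_a$ for some $a$. Fix $i$. If the set contains both cyclic classes,
its kinks are $K_{i+}$ and $K_{i-}$, and there are three choices for its
classes $M_\pm$. If it contains only $Z_a$, it contains $K_{i,-a}$, $M_a$ and
at least one of $K_{ia}$ and $K_{-i,-a}$, while $M_{-a}$ is optional. This
gives $2(3+2\cdot3\cdot2)=30$ sets. The total is $408$, and all these sets have
the stated properties.\hfill$\Box$

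\subsection{Proof of Theorem~\ref{theo:one}.}
Let $S$ be an admissible set with exactly one $\Omega_3$-class $W$. It is not
exceptional, so Theorem~\ref{theo:general} applies.

If $W=Z_a$, then $S$ fails to generate exactly when it lies in $N_4(-a)$ or in
some $N_6(i,a)$. (If it lies in $N_5(i)$, it also lies in $N_6(i,a)$.) So $S$
generates if and only if it contains one of the following: a direct class and a
kink of sign $a$; a class $C_i$ and the kink $K_{-i,a}$; or two
$\Omega_2$-classes that are not both direct.

If $W=F_{\tau j}$, the sets to avoid are $N_1$, $N_2(\tau,\pm)$ and $N_3(\pm)$.
So $S$ generates if and only if it contains $C_+$ and $C_-$, or contains, for
some $i$, the classes $C_i$, $D_{-\tau i}$ and a kink of orientation $-i$.

If $W=M_a$, then all four sets $N_2(\tau,i)$ must be avoided, as well as $N_1$
and $N_3(\pm)$. So $S$ generates if and only if it contains $C_+$ and $C_-$, or
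contains, for some $i$, the classes $C_i$, $D_+$, $D_-$ and a kink of
orientation $-i$.

Every kink in $S$ belongs to a compatible pair contained in $S$. Moreover, if
$W=Z_a$ and $S$ contains a kink of sign $a$, then any two $\Omega_2$-classes
include one that suffices alone. Hence the conditions above hold exactly when
$S$ contains a set from Table~\ref{table:minimal}. No set in the table contains
another, so all of them are minimal. Finally, a generating set of four classes
is admissible, so it has exactly one $\Omega_3$-class.\hfill$\Box$

\subsection{The cases that remain.}\label{sec:open}
Theorem~\ref{theo:general} falls short of a complete classification only by the
exceptional sets. Up to the symmetries of Section~\ref{sec:symm}, each of them
lies in one of
$$
N_4(+)\cup\BB,\qquad N_5(+)\cup\{M_+,M_-\},\qquad N_6(+,-)\cup\{M_-\}.
$$
Lemmas~\ref{lemma:three}, \ref{lemma:one} and~\ref{lemma:two} produce no new
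class from any of these three sets, but we have no proof that they fail to
generate. Such a proof would complete the classification for all sets of
oriented classes.

We also stress that our negative results, like those of \cite{polyak,cs,ii},
concern replacement inside the changing disk. We do not claim that every set
which fails to generate also fails to connect all diagrams of a given closed
knot.

\end{document}
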